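\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}

\title{A short determination of the orders of Jordan loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jordan loops are the commutative loops in which $x^2(yx)=(x^2y)x$. Kinyon,
Pula and Vojt\v{e}chovsk\'y showed that the orders of finite nonassociative
Jordan loops are the integers $n\ge 6$ other than $9$. We give a short,
self-contained and computer-free proof. It uses one construction for all
admissible orders, and a new lemma on powers in Jordan loops of odd order.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{commutative loop} is a set $Q$ with a commutative multiplication and a
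neutral element $e$, such that every \emph{translation} $L_x:y\mapsto xy$ is a
permutation of $Q$. See \cite{Bruck} for background, although none will be
needed. Such a loop is a \emph{Jordan loop} when $x^2(yx)=(x^2y)x$ for all
$x,y\in Q$. We will always read this identity as a statement about
permutations:
\begin{equation}\label{eq:J}
    L_{x^2}L_x=L_xL_{x^2}. \tag{J}
\end{equation}

The problem of finding the orders of nonassociative Jordan loops was posed by
Goodaire and Keeping \cite{GK}, who settled the even orders. The full solution
is due to Kinyon, Pula and Vojt\v{e}chovsk\'y \cite{KPV}:

\begin{theorem}\label{thm:Main}
A positive integer $n$ is the order of some nonassociative Jordan loop
precisely when $n\ge 6$ and $n\ne 9$.
\end{theorem}

The proof in \cite{KPV} verifies three constructions: one for even orders, one
for the orders $2^m+1$, and one for the other odd orders. It excludes order $9$
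by computer. Pula \cite{Pula} later replaced the computation by a proof, which
develops a series of identities for powers and inverses, examines the possible
orders of a generator one at a time, and then completes multiplication tables.
These two papers together give the simplest proof that we have found in the
literature. The proof below is considerably shorter and assumes no result from
either.

In \S\ref{sec:Holes}, we obtain all admissible orders from one construction.
The loops are essentially those of \cite{GK} and \cite[\S\S2--4]{KPV}, the
latter based on Foguel's amalgam \cite{Foguel}. What is simpler is the
verification. Once one asks that certain translations commute, the loop axioms
and \eqref{eq:J} follow together, with no need for general amalgams or Jordan
quasigroups.

The main new ingredient is Lemma \ref{lem:Powers} in \S\ref{sec:Powers}. Pula
\cite[Lemma 2.2]{Pula} proved that $x^{2^r}x^j=x^{2^r+j}$ for $r\le 2$, and for
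larger $r$ under congruence conditions on $j$. We observe that no condition is
needed in a loop of odd order, because repeated squaring returns to its
starting point. This treats the orders $3$, $5$ and $9$ at once, except for
loops of order $9$ and exponent $3$. It replaces the identities for inverses,
the study of well-defined powers, and the case analysis in
\cite[\S2 and Lemmas 3.4--3.8]{Pula}, as well as \cite[Lemma 5.3]{KPV}.

The remaining case occupies \S\ref{sec:Three}. Its first step, Lemma
\ref{lem:Pairs}, is Pula's, and we include his argument. Where he goes on to
complete the multiplication table, we show directly that all translations
commute.

\section{The hole-filling construction}\label{sec:Holes}

Let $P$ be a finite set partitioned into at least two nonempty subsets, called
\emph{holes}. Suppose that a product $p\circ q=q\circ p\in P$ is defined
whenever $p$ and $q$ lie in different holes. In this paper, we call $P$ a
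\emph{frame} if for every hole $H$ the maps
\[
    q\mapsto p\circ q\qquad (p\in H)
\]
are pairwise commuting permutations of $P\setminus H$. Apart from the
requirement that these maps commute, this is the commutative quasigroup with
holes of design theory \cite[\S1.5]{LR}, with its holes left empty.

\begin{lemma}\label{lem:Frames}
There is a frame with $k$ elements for every odd $k\ge 3$ and for $k=8$.
\end{lemma}

\begin{proof}
For odd $k$, take $P=\Z_k$ with singleton holes and $p\circ q=(p+q)/2$. The map
$q\mapsto(p+q)/2$ permutes $\Z_k$ and fixes $p$, and there is only one map for
each hole.

For $k=8$, take $P=(\Z_3\times\Z_3)\setminus\{0\}$ with holes $\{p,-p\}$ and
$p\circ q=p+q$. Adding $p$ and adding $-p$ are mutually inverse permutations of
the complement of the subgroup $\{0,p,-p\}$.
\end{proof}

Given a frame $P$ and an integer $t\ge 1$, let $Q=\{e\}\cup(P\times\Z_t)$,
where $e$ is a new element. For each hole $H$, give the set
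$Q_H=\{e\}\cup(H\times\Z_t)$ any abelian group structure with neutral element
$e$. Define the remaining products by
\[
    (p,i)(q,j)=(p\circ q,\,i+j)\qquad\text{for $p$, $q$ in different holes.}
\]

\begin{proposition}\label{prp:Fill}
With this multiplication, $Q$ is a Jordan loop of order $|P|t+1$. If $t\ge 2$,
the groups $Q_H$ can be chosen so that $Q$ is nonassociative.
\end{proposition}

\begin{proof}
The multiplication is commutative and has neutral element $e$. Fix a hole $H$.
The maps $L_x$ with $x\in Q_H$ restrict to commuting permutations of $Q_H$,
since $Q_H$ is an abelian group. They also restrict to commuting permutations
of its complement $(P\setminus H)\times\Z_t$, since $P$ is a frame. Every
$x\in Q$ lies in some $Q_H$ together with $x^2$. Hence $L_x$ is a permutation
of $Q$ commuting with $L_{x^2}$.

Let $t\ge 2$, and pick $p\in H$ and $q\in P\setminus H$. As $|Q_H|\ge 3$, we
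may make $Q_H$ a cyclic group with generator $x=(p,0)$ and with $x^2=(p,1)$.
For $y=(q,0)$, the second coordinate of $x(xy)$ is then $0$, while that of
$x^2y$ is $1$.
\end{proof}

\begin{corollary}\label{cor:Exist}
Every $n\ge 6$ other than $9$ is the order of a nonassociative Jordan loop.
\end{corollary}

\begin{proof}
If $n$ is odd, then the even number $n-1$ either has an odd divisor $k\ge 3$ or
is a multiple of $16$, in which case we put $k=8$. Either way $n-1=kt$ with
$t\ge 2$, so Lemma \ref{lem:Frames} and Proposition \ref{prp:Fill} apply.

If $n$ is even, use the frame $\Z_{n-1}$ with $t=1$. For $x=(0,0)$ and
$y=(4,0)$ we have $x^2=e$, so $x^2y=(4,0)$, whereas $x(xy)=(1,0)$. These differ
because $n-1\ge 5$.
\end{proof}

\section{Powers and small orders}\label{sec:Powers}

Let $Q$ be a finite Jordan loop and $x\in Q$. Put $x^i=L_x^i(e)$ for $i\ge 0$.
These elements form the cycle $C(x)$ of $L_x$ through $e$. We call its length
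$m$ the \emph{order} of $x$, and we read exponents of $x$ modulo $m$. By
\eqref{eq:J},
\[
    x^2x^j=L_{x^2}L_x^j(e)=L_x^jL_{x^2}(e)=x^{j+2}.
\]
In other words,
\begin{equation}\label{eq:Square}
    L_{x^2}=L_x^2\quad\text{on } C(x).
\end{equation}

\begin{lemma}\label{lem:Powers}
Let $Q$ be a Jordan loop of odd order $n$, and let $x\in Q$ have order $m$. Let
$S\subseteq\Z_m$ consist of $0$ and the residues of $1,2,4,8,\dots$. Then
\begin{enumerate}
\item[(i)] $m$ is odd,
\item[(ii)] $x^ix^j=x^{i+j}$ for all $i\in S$ and $j\in\Z_m$,
\item[(iii)] either $m=n$ or $m+|S|\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first recall the standard fact that squaring permutes $Q$. Given $z\in Q$,
the map sending $u$ to the solution $v$ of $uv=z$ is its own inverse. It has a
fixed point because $n$ is odd, so $z$ is a square.

The sequence $x_0=x$, $x_{r+1}=x_r^2$ therefore returns to $x$. By
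\eqref{eq:Square},
\[
    C(x_0)\supseteq C(x_1)\supseteq C(x_2)\supseteq\cdots,
\]
so all these sets are equal to $C=C(x)$. In particular $C(x^2)=C$, so $L_x^2$
is a single cycle on $C$. This gives (i).

Applied to $x_r$, equation \eqref{eq:Square} now says that
$L_{x_{r+1}}=L_{x_r}^2$ on all of $C$. Thus $L_{x_r}=L_x^{2^r}$ on $C$.
Evaluating at $e$ gives $x_r=x^{2^r}$, and evaluating at $x^j$ then gives (ii),
the case $i=0$ being trivial.

By (ii), the translations $L_{x^i}$ with $i\in S$ permute $C$, and hence also
$Q\setminus C$. If there is an element $y\notin C$, then the products $x^iy$
with $i\in S$ are $|S|$ distinct elements of $Q\setminus C$. This proves (iii).
\end{proof}

\begin{corollary}\label{cor:Small}
Let $Q$ be a Jordan loop of order $n\in\{3,5,9\}$. Then either $Q$ is a cyclic
group, or $n=9$ and every $x\ne e$ has order $3$.
\end{corollary}

\begin{proof}
Every $x\ne e$ has odd order $m\ge 3$. For $m=3,5,7$ we have $m+|S|=6,10,11$,
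respectively. By Lemma \ref{lem:Powers}(iii), either $m=n$ or $(m,n)=(3,9)$.

It remains to show that $x^ix^j=x^{i+j}$ for all $i,j$ when $x$ has order $n$.
For $n=3$ and $n=5$ this is Lemma \ref{lem:Powers}(ii), since $S=\Z_n$. For
$n=9$ we have $S=\Z_9\setminus\{3,6\}$, so by commutativity only the products
with $i,j\in\{3,6\}$ are in question. As $L_{x^3}$ and $L_{x^6}$ are
permutations,
\[
    \{x^3x^3,\,x^3x^6\}=\{x^6,e\}\qquad\text{and}\qquad
    \{x^6x^3,\,x^6x^6\}=\{e,x^3\}.
\]
Hence $x^3x^6=e$, $x^3x^3=x^6$ and $x^6x^6=x^3$, as required.
\end{proof}

Loops of orders $1$ and $2$ are plainly groups. We include the familiar case of
order $4$ for completeness. If every square is $e$, then the product of two
distinct nonidentity elements must be the third, and $Q$ is the Klein group. If
$x^2\ne e$, then $x$ has order $4$, since $L_x$ has no fixed point. By
\eqref{eq:Square}, the rows of $e$, $x$ and $x^2$ in the multiplication table
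are those of the cyclic group, and they determine the last row.

\section{The exponent $3$ case}\label{sec:Three}

Throughout this section, $Q$ is a Jordan loop of order $9$ in which every
$x\ne e$ has order $3$. Write $x'=x^2$. By Lemma \ref{lem:Powers}(ii),
$C(x)=\{e,x,x'\}$ is a group for every $x\ne e$. Thus $x''=x$, and
$Q\setminus\{e\}$ splits into four \emph{pairs} $\{x,x'\}$. Since $L_x$
permutes $C(x)$, it also permutes $Q\setminus C(x)$. Consequently,
\begin{equation}\label{eq:Third}
    \text{if $a$ and $b$ lie in different pairs, then $ab$ lies in a third pair.}
\end{equation}

The next lemma is taken from the proof of \cite[Theorem 3.9]{Pula}.

\begin{lemma}\label{lem:Pairs}
If $a$ and $b$ lie in different pairs, then the other two pairs are
$\{ab,a'b'\}$ and $\{a'b,ab'\}$.
\end{lemma}

\begin{proof}
Put $c=ab$, and suppose that $a'b'=c$ too. Choose $d$ in the pair containing
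none of $a,b,c$, and solve $du=c$. Then $u\notin C(d)$, and $u\notin\{c,c'\}$
by \eqref{eq:Third}, so $u\in\{a,a',b,b'\}$. But each of these four elements
already gives $c$ when multiplied by another of the four, so it cannot give $c$
when multiplied by $d$. Hence $ab\ne a'b'$. Replacing $a$ by $a'$ shows that
$a'b\ne ab'$. By cancellation the four products are now distinct, and by
\eqref{eq:Third} they fill the other two pairs.

If $c'=a'b$, then \eqref{eq:J} gives $ac'=a(a'b)=a'(ab)=a'c$. This contradicts
the previous paragraph, applied to $a$ and $c$. Exchanging the roles of $a$ and
$b$ shows that $c'\ne ab'$. Thus $c'=a'b'$.
\end{proof}

\begin{proposition}\label{prp:Three}
The loop $Q$ is associative.
\end{proposition}

\begin{proof}
Let $a$ and $b$ lie in different pairs, and put $c=ab$ and $d=a'b$. By Lemma
\ref{lem:Pairs}, the elements $a,b,c,d$ represent the four pairs, and $d'=ab'$.
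By \eqref{eq:J} we have $a'c=ad$, and by \eqref{eq:Third} this element can only
lie in the pair of $b$. Lemma \ref{lem:Pairs}, applied to $a$ and $c$,
therefore places $ac$ in the pair of $d$. Since $c\ne b'$, we have $ac\ne d'$.
So $ac=d$, that is,
\[
    a(ab)=a'b.
\]
This equation also holds for $b\in C(a)$. Hence $L_a^2=L_{a'}$ for every
$a\ne e$. It follows that $L_a^4=L_{a'}^2=L_a$, so $L_a^3$ is the identity and
$L_{a^i}=L_a^i$ for all $i$.

Again let $a$ and $b$ lie in different pairs. By Lemma \ref{lem:Pairs}, every
element of $Q$ has the form $a^ib^j$. By what we have just shown,
\[
    L_a(a^ib^j)=a^{i+1}b^j\qquad\text{and}\qquad L_b(a^ib^j)=a^ib^{j+1}.
\]
Thus $L_a$ and $L_b$ commute. The translations by elements of $C(a)$ are powers
of $L_a$, so in fact any two translations of $Q$ commute. Therefore
\[
    x(yz)=L_xL_z(y)=L_zL_x(y)=(xy)z
\]
for all $x,y,z\in Q$.
\end{proof}

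By \S\ref{sec:Powers} and Proposition \ref{prp:Three}, every Jordan loop of
order at most $5$ or of order $9$ is a group. Together with Corollary
\ref{cor:Exist}, this proves Theorem \ref{thm:Main}.

\end{document}
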